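\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\na{\nabla}
\def\pa{\partial}
\def\cS{\mathcal S}
\def\cK{\mathcal K}

\begin{document}

\title[Sharp threshold and oscillations in an incompressible limit]{Sharp threshold and pressure oscillations in the incompressible limit of a porous media equation with non-monotone reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible limit of the porous media equation when the growth rate is not a monotone function of the pressure. For concave bistable or monostable rates in one dimension, Kim and Mellet found a sharp threshold between extinction and invasion. We establish this threshold without concavity and in every dimension. For smooth data we decide the critical case as well. We also find the speed of invasion and, in the absence of a dead core, prove that the whole family of solutions converges. Finally, we answer their question of whether the pressure can oscillate in time. In one dimension it cannot, so every limit solves the expected Hele-Shaw problem. In every higher dimension we construct solutions whose pressures oscillate and whose limits do not solve that problem.
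\end{abstract}
\maketitle

\section{Introduction}

\subsection{The equation and its incompressible limit}
This paper concerns the limit $m\to\infty$ of the solution $(\rho_m,p_m)$ of
\begin{equation}\label{pme}
\pa_t\rho-\mathrm{div}(\rho\na p)=\rho f(p),\qquad p=P_m(\rho):=\frac m{m-1}\rho^{m-1}\qquad\text{in }\R^n\times\R_+ .
\end{equation}
The equation describes a tumor or a population that moves by Darcy's law and grows at a rate depending on the pressure. We always assume that, for some $p_M,R_0>0$,
\begin{equation}\label{hyp}
f\text{ is Lipschitz},\qquad f\le0\text{ on }[p_M,\infty),\qquad 0\le p_{in,m}\le p_M\chi_{B_{R_0}},
\end{equation}
where $p_{in,m}$ is the initial pressure. We write $F(p)=\int_0^pf$. The formal limit of \eqref{pme} is the Hele-Shaw problem
\begin{equation}\label{HS}
\pa_t\rho=\Delta p+\rho f(p),\qquad 0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0 .
\end{equation}
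We are mostly interested in the following two types of non-monotone rates:
\begin{align}
&f<0\text{ in }[0,\alpha),\quad f>0\text{ in }(\alpha,p_M),\quad 0<\alpha<p_M&&\text{({\bf bistable}),}\label{bi}\\
&f(0)=0,\quad f>0\text{ in }(0,p_M)&&\text{({\bf monostable}; we set $\alpha=0$).}\label{mono}
\end{align}

\subsection{Known results}
For decreasing $f$, strong convergence to the unique solution of \eqref{HS} was proved by Perthame, Quir\'os and V\'azquez \cite{PQV}; see also \cite{GKM,KP,MPQ}. The non-monotone case was studied by Kim and Mellet \cite{KM}, whose work is our starting point. By a \emph{limit point} we mean a weak-$*$ limit $(\rho_\infty,p_\infty)$ along a sequence $m\to\infty$. We may assume that $f(p_m)$ has a weak-$*$ limit $g$ along the same sequence. The following is proved in \cite{KM}.
\begin{enumerate}
\item (Propositions 1.1 and 1.2.) Every limit point satisfies
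\begin{equation}\label{HSg}
\pa_t\rho_\infty=\Delta p_\infty+\rho_\infty g,\qquad 0\le\rho_\infty\le1,\qquad p_\infty(1-\rho_\infty)=0 .
\end{equation}
Moreover, for a.e.\ $t$,
\begin{equation}\label{mean}
-\Delta p_\infty(t)=g(t)\quad\text{in every open set where $\rho_\infty(t)=1$ a.e.}
\end{equation}
\item (Proposition 1.3.) If $-\Delta p_{in,m}\le f(p_{in,m})\chi_{\{p_{in,m}>0\}}$, then $p_m$ is non-decreasing in time and converges strongly along subsequences, and the limits solve \eqref{HS}.
\item (Theorem 1.5.) Let $n=1$ and $p_{in,m}=p_M\chi_{(0,L)}$, and let $f$ be bistable or monostable and {\bf concave}. If $F(p_M)<0$, then $p_\infty=0$. If $F(p_M)>0$, then $p_\infty=0$ for $L<L_0$, while $\rho_\infty\to1$ as $t\to\infty$ for $L>L_0$. Here $L_0$ is the infimum of the lengths of the intervals on which $-q''=f(q)$ has a non-trivial non-negative Dirichlet solution.
\end{enumerate}
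Three questions are left open in \cite{KM}. Can $p_m$ oscillate in time, so that $g\neq f(p_\infty)$? Is there a sharp threshold when $f$ is not concave? Is the limit unique when $L>L_0$?

Sharp transitions for a fixed equation go back to Zlato\v s \cite{Z} for linear diffusion. For the porous media equation with fixed $m$ we refer to \cite{Ga,LZ,Zh}. These works concern the limit $t\to\infty$ and do not address the questions above.

\subsection{Main results: General reaction term}
The answer to the first question depends on the dimension.

\begin{theorem}\label{thm:1d}
Let $n=1$ and assume \eqref{hyp}. Along any sequence defining a limit point, $p_m\to p_\infty$ strongly in $L^r(0,T;L^\infty(\R))$ for all finite $r$ and $T$. In particular $g=f(p_\infty)$, and every limit point solves \eqref{HS}.
\end{theorem}

\begin{theorem}\label{thm:osc}
Let $n\ge2$, $p_M=1$ and $f(p)=p^\kappa(1-p)$ on $[0,1]$, where $1<\kappa<1+2/n$ (if $n=2$, any $\kappa>1$ is allowed). There exist $m_j\to\infty$ and initial data satisfying \eqref{hyp} such that no subsequence of $p_{m_j}$ converges in $L^1_{loc}$ and no limit point solves \eqref{HS}.
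\end{theorem}

The initial densities in Theorem \ref{thm:osc} are only known to converge weakly-$*$ along subsequences. We do not know whether oscillations are possible for $n\ge2$ when they converge strongly.

\subsection{Bistable and monostable reaction term in any dimension}
We now assume \eqref{bi} or \eqref{mono}, and take
\begin{equation}\label{patch}
p_{in,m}=p_M\chi_\Omega,\qquad\Omega\subset\R^n\text{ bounded and measurable},\quad|\Omega|>0 .
\end{equation}

\paragraph{The stationary problem.}
Let $H_\Omega$ be the space of functions in $H^1(\R^n)$ that vanish a.e.\ outside $\Omega$. Let $\lambda_1(\Omega)$ be the infimum of the Rayleigh quotient on $H_\Omega$, and set
$$\cS=\{q\in H^1(\R^n)\text{ with compact support}:\ 0\le q\le p_M,\ -\Delta q\le f(q)\chi_{\{q>0\}}\text{ in }\R^n\}.$$
The set $\cS\cap H_\Omega$ has a largest element $q_\Omega$ (Lemma \ref{lem:max}). If $\Omega$ is open, $q_\Omega$ solves the obstacle problem $-\Delta q\ge f(q)$ in $\Omega$, with equality where $q>0$. We also set
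$$K_0=\limsup_{s\to0^+}f(s)/s,$$
which is $-\infty$ in the bistable case.

\medskip
\paragraph{Invasion vs extinction.}
We say that \emph{extinction} occurs if the only limit point is $(e^{f(0)t}\chi_\Omega,0)$. In the monostable case this means that the pressure vanishes and the patch stays frozen.

When $F(p_M)>0$ we put $c^*=\sqrt{2F(p_M)}$. We say that \emph{invasion} occurs if, for every limit point, all $c<c^*<c'$ and all $M<p_M$, there is $t_0$ such that for $t\ge t_0$, almost everywhere,
$$\rho_\infty=1\text{ and }p_\infty\ge M\ \text{ in }\{|x|<ct\},\qquad\rho_\infty=0\ \text{ in }\{|x|>c't\}.$$
Our extension of \cite[Theorem 1.5]{KM} is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}, \eqref{patch}, and either \eqref{bi} or \eqref{mono}.
\begin{itemize}
\item[(i)] If $q_\Omega\not\equiv0$, invasion occurs.
\item[(ii)] Extinction occurs if $q_\Omega\equiv0$ and $K_0<\lambda_1(\Omega)$. It also occurs if $q_{\Omega'}\equiv0$ for some neighborhood $\Omega'$ of $\overline\Omega$.
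\item[(iii)] Let $\Omega$ be open and connected with $C^\infty$ boundary, and let $f$ be $C^3$ near $0$. If $q_\Omega\equiv0$ and $K_0=\lambda_1(\Omega)$, then invasion occurs when $f''(0)\ge0$ and extinction occurs when $f''(0)<0$.
\end{itemize}
\end{theorem}

If $f(0)=0$ and $f'(0)>\lambda_1(\Omega)$, then $q_\Omega\not\equiv0$ by Lemma \ref{lem:max}. So the theorem decides every case for smooth $f$ and smooth connected $\Omega$. Part (iii) shows that the stationary problem alone does not always determine the outcome. On $\Omega=(0,\pi)$, both $f=p(1-p)$ and $f=p(1-p^2)$ have $q_\Omega\equiv0$, yet the first leads to extinction and the second to invasion.

\begin{corollary}\label{cor}
If $F(p_M)\le0$, extinction occurs for every $\Omega$. Suppose that $F(p_M)>0$, and let $\Omega=L\omega$ with $\omega$ bounded, open and convex. There is $L_0\in(0,\infty)$ such that extinction occurs for $L<L_0$ and invasion occurs for $L>L_0$. Invasion also occurs for $L=L_0$ if $K_0<\lambda_1(L_0\omega)$, in particular for all bistable $f$. When $\omega=(0,1)$, $L_0$ is the critical length of \cite{KM}.
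\end{corollary}

\paragraph{Uniqueness of the limit.}
Problem \eqref{HS} can have several solutions with initial density $\chi_\Omega$. Nevertheless, the limit selects a single one when $q_\Omega$ has no dead core.

\begin{theorem}\label{thm:conv}
In the setting of Theorem \ref{thm:main}, suppose that $q_\Omega>0$ a.e.\ in $\Omega$. Then the whole family $(\rho_m,p_m)$ converges in $L^1(\R^n\times(0,T))$ for all $T$. The limit solves \eqref{HS} and is non-decreasing in time, and $\rho_\infty(t)$ is the characteristic function of an open set for each $t>0$.
\end{theorem}

The hypothesis follows from $q_\Omega\not\equiv0$ if $\Omega$ is a ball, or if $f$ is monostable and $\Omega$ is open and connected (Remark \ref{rem:core}). In particular it holds on intervals of length $L>L_0$, which answers the third question. We do not prove uniqueness of the limit when there is a dead core, nor in the invading case of Theorem \ref{thm:main}(iii).

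\medskip
{\bf Outline of the paper:}
In Section 2 we use the dissipation of energy to show that, at most times, $p_m$ is close to an element of $\cS$. This replaces the concavity used in \cite{KM}. The idea is familiar from singularly perturbed gradient flows, see \cite{AR}. Section 3 contains the proofs of Theorems \ref{thm:1d} and \ref{thm:osc}. Sections 4 and 5, which do not depend on Section 3, treat the threshold and the uniqueness of the limit.

\section{Preliminaries: The porous media equation \eqref{pme}}

We use the classical theory freely, see \cite{V} and \cite[Section 2]{KM}. Solutions are limits of smooth positive solutions. They are continuous for $t>0$ and classical where positive. They depend continuously on the data in $L^1$, and satisfy the comparison principle and Kato's inequality. The pressure solves
\begin{equation}\label{press}
\pa_tp=(m-1)p(\Delta p+f(p))+|\na p|^2 .
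\end{equation}
For Lipschitz barriers it is enough to check the corresponding inequality in $\{p>0\}$, because the flux $\rho\na p$ vanishes continuously at the free boundary. Each $q\in\cS$ is the pressure of a stationary subsolution, since $\rho^m$ is a convex function of $p$ with derivative $\rho$.

We write $u_m=\rho_m^m$ and $\Lambda=1+\mathrm{Lip}f$. Constants $C,c$ do not depend on $m$, which is always large. By comparison $p_m\le p_M$, and therefore
\begin{equation}\label{ueq}
|u_m-p_m|+u_m|1-\rho_m|\le\frac Cm,\qquad\pa_t\rho_m=\Delta u_m+f(u_m)+f(0)(\rho_m-1)+O(1/m).
\end{equation}
Let $F_m(u)=\int_0^us^{1/m}f(P_m(s^{1/m}))\,ds$, which converges locally uniformly to $F$. We set
$$E(v)=\int\tfrac12|\na v|^2-F(v),\qquad E_m(t)=\int\tfrac12|\na u_m|^2-F_m(u_m),$$
$$D_m(t)=\int_{\{\rho_m>0\}}\pa_t\rho_m\,\pa_tu_m=m\int_{\{\rho_m>0\}}\frac{u_m}{\rho_m}(\pa_t\rho_m)^2 .$$

\begin{lemma}\label{lem:est}
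\begin{itemize}
\item[(i)] The support of $\rho_m(t)$ lies within distance $C(\sqrt t+t)$ of the initial support.
\item[(ii)] For $t\ge1/m$ we have $\pa_t\rho_m\ge-C_0\rho_m$ and $\Delta u_m\ge-C$.
\item[(iii)] We have $E_m(t)+\int_s^tD_m\le E_m(s)$ for $0\le s<t$, and
$$\sup_{1/m\le t\le T}\|\na u_m(t)\|_{L^2}^2+\int_{1/m}^TD_m\,dt\le C_T .$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $p_m(0)=0$ in $B_R(x_0)$ with $R\le1$. Let $\Psi(s)=A(1-e^{-2ns})_+$ and $r(t)=3R/4-2nAt/R$. As long as $r\ge R/2$, the function $\bar p=\Psi((|x-x_0|-r)/R)$ satisfies $\pa_t\bar p\ge|\na\bar p|^2$ and $\Delta\bar p\le-2\Psi'/R^2$ where it is positive. For large $A$ it is thus a supersolution in $B_R(x_0)$ which exceeds $p_M$ on the boundary. So $p_m$ vanishes near $x_0$ for $t\le cR^2$. Iterating gives (i).

(ii) We argue as Aronson and B\'enilan \cite{AB}. By approximation we may take $f$ smooth and the solution smooth and positive. Then $z=\pa_t\rho/\rho$ solves
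$$\pa_tz=(m-1)p\Delta z+2m\na p\cdot\na z+(m-1)z\,(z+pf'(p)-f(p)).$$
If $C\ge\sup_{[0,p_M]}|pf'-f|$, then $-C-\frac1{(m-1)t}$ is a subsolution. This gives the first bound, and the second follows from the equation.

(iii) Multiplying the equation by $\pa_tu_m$ gives the energy inequality. Multiplying by $u_m$ gives
\begin{equation}\label{id}
\frac1{m+1}\frac d{dt}\int\rho_m^{m+1}+\int|\na u_m|^2=\int u_m\rho_mf(p_m).
\end{equation}
Hence $E_m(s)\le C$ for some $s\in(0,1/m)$. The bound follows, since $\int|F_m(u_m)|\le C_T$ by (i).
\end{proof}

Fix a sequence defining a limit point. The equation shows that $\rho_m$ is weakly-$*$ equicontinuous in time, so $\rho_m(t_m)\rightharpoonup\rho_\infty(t)$ whenever $t_m\to t$. By Lemma \ref{lem:est}(ii), $e^{C_0t}\rho_\infty$ is non-decreasing in time. The functions $\int_s^tu_m$ have bounded Laplacians. They therefore converge to $\int_s^tp_\infty$ locally uniformly in $(x,s,t)$, and the limit belongs to $W^{2,r}(\R^n)$ for all $r<\infty$.

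We will apply to such integrals the usual non-degeneracy estimate for the obstacle problem. If $W\ge0$ is continuous and $W(x_0)>0$, then
\begin{equation}\label{nondeg}
\Delta W\ge c\ \text{ in }\{W>0\}\cap B_r(x_0)\quad\Longrightarrow\quad\sup_{B_r(x_0)}W\ge\frac{cr^2}{2n}.
\end{equation}
This is the maximum principle for $W-c|x-x_0|^2/2n$.

\begin{lemma}\label{lem:prof}
Let $1/m\le t_m\to t$. Along a subsequence, $u_m(t_m)\to q$ weakly in $H^1$ and strongly in $L^2$, and $q(1-\rho_\infty(t))=0$. If $q\equiv0$, the convergence is uniform. If $D_m(t_m)=o(m)$, then $q\in\cS$.
\end{lemma}

\begin{proof}
Compactness follows from Lemma \ref{lem:est}, and $\int q(1-\rho_\infty(t))=\lim\int u_m(1-\rho_m)=0$. The uniform convergence follows from $\Delta u_m\ge-C$ and the mean value inequality.

For the last claim, let $\beta\ge0$ be Lipschitz, non-decreasing and zero near $0$, and let $0\le\phi\in C_c^\infty$. Testing the equation at time $t_m$ with $\beta(u_m)\phi$ gives
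$$\int\beta(u_m)\na u_m\cdot\na\phi\le\int(\rho_mf(p_m)-\pa_t\rho_m)\beta(u_m)\phi .$$
Since $\int\beta(u_m)(\pa_t\rho_m)^2\le CD_m/m\to0$, we get $\int\beta(q)\na q\cdot\na\phi\le\int f(q)\beta(q)\phi$. Now let $\beta\uparrow\chi_{(0,\infty)}$.
\end{proof}

The same test functions show that the elements of $\cS$ supported in a fixed closed ball, which are bounded in $H^1$, form a compact subset of $L^2$.

We describe the possible oscillations with a Young measure. Fix $T$. For $1/m\le t\le T$, the functions $u_m(t)$ lie in a compact set $X\subset L^2$ which is bounded in $H^1$. Push Lebesgue measure on $(1/m,T)$ forward by $t\mapsto(t,u_m(t),D_m(t))$. By Lemma \ref{lem:est}(iii) these measures are tight on $[0,T]\times X\times[0,\infty)$. After passing to a subsequence they converge to a measure $\nu$, whose support we call $\Sigma$. Every $(t,q,d)\in\Sigma$ is then the limit of some $(t_m,u_m(t_m),D_m(t_m))$ along this \emph{whole} subsequence.

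Let $\Sigma_t$ be the set of $q$ such that $(t,q,d)\in\Sigma$ for some $d$, and let $\nu_t$ be the conditional law of $q$ given $t$. By Lemma \ref{lem:prof}, $\Sigma_t\subset\cS$. For a.e.\ $t$, the measure $\nu_t$ is carried by $\Sigma_t$ and
\begin{equation}\label{young}
p_\infty(t)=\int q\,d\nu_t(q),\qquad g(t)=\int f(q)\,d\nu_t(q).
\end{equation}
If $\nu_t$ is a Dirac mass for a.e.\ $t$, then $u_m\to p_\infty$ in measure as $X$-valued functions of $t$.

\section{Oscillations of the pressure: Proofs of Theorems \ref{thm:1d} and \ref{thm:osc}}

\subsection{Proof of Theorem \ref{thm:1d}}
Here $n=1$, so convergence in $X$ is uniform convergence. It suffices to show that $\nu_t$ is a Dirac mass for a.e.\ $t$.

Extend $f$ by $f(0)$ to negative values. For $\gamma\ge0$, let $y_\gamma$ solve $y''+f(y)=0$ with $y(0)=0$ and $y'(0)=\gamma$, so that
\begin{equation}\label{first}
(y_\gamma')^2+2F(y_\gamma)=\gamma^2 .
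\end{equation}
When $y_\gamma$ is initially positive, let $\ell(\gamma)\in(0,\infty]$ be its first positive zero.

If $q\in\Sigma_t$, then $\pa_t\rho_m(t_m)\to0$ in $L^2_{loc}(\{q>0\})$. Hence $u_m(t_m)\to q$ in $C^1_{loc}(\{q>0\})$, and $q''+f(q)=0$ there. We call the restriction of $q$ to a component of $\{q>0\}$ a \emph{hump}. It is a translate of $y_\gamma|_{(0,\ell(\gamma))}$ for some $\gamma\ge0$, its \emph{slope}, and it is symmetric about its midpoint.

The key estimate says that a hump of positive slope cannot end at a point where the pressure was recently positive.

\begin{lemma}\label{lem:kink}
Let $(t,q,d)\in\Sigma$ and let $a$ be an endpoint of a hump of $q$ with slope $\gamma$. If $\tilde q(a)>0$ for some $\tilde q\in\Sigma_s$ with $0<s<t$, then $\gamma^3\le Cd\,(t-s)$.
\end{lemma}

\begin{proof}
Say that $a$ is the left endpoint and $\gamma>0$. In a neighborhood $J$ of $a$ we have $\rho_m(s_m)\to1$ uniformly. By Lemma \ref{lem:est}(ii), $\rho_m(t_m)$ is positive in $J$, and its oscillation there is at most $C_0(t-s)+o(1)$.

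We work at time $t_m$. Take $x_1=a+\e$ with $\e$ small, so that $q'(x_1)>3\gamma/4$. Since $u_m\ge0$ and $u_m(a)\to0$, we have $\pa_xu_m<\gamma/4$ somewhere in $(a-\e,a)$. Let $x_0$ be the last point before $x_1$ where $\pa_xu_m=\gamma/4$. On $(x_0,x_1)$ the density is increasing, and
$$(\pa_t\rho_m)^2=\pa_t\rho_m\,\pa_tu_m\,\frac{\pa_x\rho_m}{\pa_xu_m}\le\frac4\gamma\,\pa_t\rho_m\,\pa_tu_m\,\pa_x\rho_m .$$
The equation and the Cauchy--Schwarz inequality give
$$\frac\gamma2\le\int_{x_0}^{x_1}\pa_{xx}u_m\le\Big(\frac4\gamma D_m(t_m)\big(C_0(t-s)+o(1)\big)\Big)^{1/2}+C\e .$$
Let $m\to\infty$ and then $\e\to0$.
\end{proof}

Call $t\in(0,T)$ \emph{regular} if each point $(t,q,d)\in\Sigma$ is a limit of points of $\Sigma$ with earlier times, and also of points with later times. All but countably many times are regular. Indeed, take a countable base of $X\times[0,\infty)$. For each set $G$ in it, the set of $t$ such that $\Sigma$ meets $\{t\}\times G$ has only countably many points that are isolated from one side.

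Fix a regular $t$ at which \eqref{mean} and \eqref{young} hold. Let $I=(a,b)$ be a component of the open set $\bigcup_{q\in\Sigma_t}\{q>0\}$. Then $\rho_\infty(t)=1$ a.e.\ in $I$.

\medskip\noindent{\bf Step 1: The profiles in $I$.}
We apply Lemma \ref{lem:kink} with $s\uparrow t$, using regularity. It shows that no hump of positive slope has an endpoint in $I$. So on $I$, each $q\in\Sigma_t$ is either one hump filling $I$, or consists of finitely many humps of slope zero (possibly none). In both cases $q''+f(q)=f(0)\chi_{\{q=0\}}$ in $I$.

By \eqref{mean}, the right-hand side has zero $\nu_t$-average, and it has a fixed sign. Hence $\nu_t$-a.e.\ $q$ equals $y_{\gamma(q)}(\cdot-a)$ in $I$, for some $\gamma(q)\ge0$. We call $(t,I)$ \emph{bad} if $\gamma(q)$ is not $\nu_t$-a.e.\ constant. It remains to show that the times of bad pairs form a null set.

\medskip\noindent{\bf Step 2: Bad intervals have only countably many possible lengths.}
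Let $(t,I)$ be bad, and choose $q_1,q_2\in\Sigma_t$ as above with $\gamma_1<\gamma_2$. We claim that $\ell(\gamma)=|I|$ for all $\gamma\in(\gamma_1,\gamma_2)$. By \eqref{first}, $y_\gamma$ increases towards the first positive root $M$ of $2F=\gamma^2$, and
$$\max_Iq_1<M<\max_Iq_2 .$$
It either reaches $M$ and returns symmetrically to $0$, or it increases forever. Also by \eqref{first}, at equal heights a translate of $y_\gamma$ is strictly steeper than $q_1$ and strictly less steep than $q_2$.

Suppose that $\ell(\gamma)<|I|$. Center the hump of slope $\gamma$ in $I$ and extend it by zero. This gives $y\in\cS$. The comparison of slopes excludes a first contact point, so $y<q_2$ on the support of $y$. Take $t_m\to t$ with $u_m(t_m)\to q_2$. Then $p_m\ge y$ at time $t_m$, hence at all later times. Since $t$ is regular, $q_1\ge y$. This contradicts $\max_Iq_1<M$.

Suppose that $\ell(\gamma)>|I|$. Let $y$ be the centered translate of $y_\gamma$ if $\ell(\gamma)<\infty$, and let $y=y_\gamma(\cdot-a+1)$ otherwise. As before, $y>q_1$ on $\overline I$. For small $\e$, the function $v=y-\e e^{\sqrt\Lambda x}$ satisfies $v>q_1$ and $v''+f(v)<0$ on $\overline I$. It is thus a supersolution of \eqref{press} for large $m$.

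There is $\delta>0$ such that $p_m(s)<v$ at $a$ and $b$ for $|s-t|\le\delta$ and large $m$. Otherwise Lemma \ref{lem:prof} would give $\rho_\infty(t)=1$ near an endpoint, say $a$. By \eqref{mean}, $p_\infty(t)$ would be $C^1$ near its zero $a$. This is impossible, because $p_\infty\ge0$ and
\begin{equation}\label{corner}
p_\infty(a,t)=0,\qquad\pa_xp_\infty(a^+,t)=\int\gamma(q)\,d\nu_t>0 .
\end{equation}
Now take $t_m\to t$ with $u_m(t_m)\to q_1$. By comparison, $p_m\le v$ in $I\times[t_m,t+\delta]$. Regularity gives $q_2\le v<M$ in $I$, a contradiction.

This proves the claim. In particular $|I|=\ell(\gamma)$ for some rational $\gamma$.

\medskip\noindent{\bf Step 3: Conclusion.}
Label each bad pair by the length $|I|$, a rational point of $I$, and an integer $N$ such that $\gamma_2\ge1/N$ and $(t,q_2,d)\in\Sigma$ for some $d\le N$. There are countably many labels. Suppose that $(s,I')$ and $(t,I)$ share a label and $0<t-s<1/(CN^4)$. By Lemma \ref{lem:kink}, no endpoint of $I$ lies in $I'$. Hence $I'\subset I$, and so $I'=I$. Therefore only countably many intervals occur in bad pairs.

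Fix the left endpoint $a$ of one of them, and consider
$$\e^{-1}\big(p_\infty(a+\e,t)+p_\infty(a-\e,t)-2p_\infty(a,t)\big).$$
This is at least $-C\e$ by Lemma \ref{lem:est}(ii). Its integral over $(0,T)$ is $O(\e)$, because $\int_0^Tp_\infty$ has a bounded second derivative. By Fatou's lemma, its lower limit as $\e\to0$ is zero for a.e.\ $t$. So \eqref{corner} holds only for a null set of times. \qed

\subsection{Proof of Theorem \ref{thm:osc}}
The construction uses non-radial solutions of $-\Delta q=f(q)$ in a spherical shell, a phenomenon going back to Coffman \cite{Co}. We tune the initial pressure so that the solution stays close to such states. We choose the surrounding density so that the saturated region is a slightly deformed shell. The deformation changes rapidly, and the pressure has to follow it.

We need two known facts about solutions $0\le q\le1$ of $-\Delta q=f(q)$.
\begin{itemize}
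\item In $\R^n$ the only solutions are $0$ and $1$. For $\kappa<1+2/n$ this follows from the hair-trigger effect \cite{AW}. For $n=2$ it holds because bounded superharmonic functions are constant.
\item A positive solution in a half-space which vanishes on the boundary is increasing in the inward normal direction \cite{BCN}. This requires only that $f$ be Lipschitz with $f(0)\ge0$.
\end{itemize}

Fix $\mu\in(0,1)$ so small that, on $[0,\mu]$, $f$ is strictly convex and $F(p)\le\theta pf(p)$ with $\theta<1/2$. Fix $\varphi\in C_c^\infty$ with $0\le\varphi\le1/2$ and $E(\varphi)<-2$, and set $E_0=\max_{0\le\sigma\le1}E(\sigma\varphi)$. Let $(Y_l)_{l\ge1}$ be a basis of spherical harmonics, and put
$$\eta(\omega,s)=\sum_lc_l\sin(2\pi ls)Y_l(\omega).$$
We choose $c_l>0$ so small that $\eta$ is smooth and $|\pa_s\eta|\le1/2$. For $R\ge L$ large, $0\le\delta\le1$ and $0\le s\le2$, define
$$A_s^\delta=\{x:\ R-s<|x|<R+L+s+\delta\,\eta(x/|x|,s/\delta)\},$$
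where the last term is omitted if $\delta=0$. These shells are uniformly smooth. As $s$ increases, their boundaries move outwards with radial speed between $1/2$ and $3/2$. We translate $\varphi$ so that it is supported in $A_0^\delta$, which does not depend on $\delta$.

Let $\cK^\delta$ be the set of pairs $(s,q)$ with $0\le s\le1$, $q\in H_0^1(A_s^\delta)$, and
$$-\Delta q=f(q)\ \text{ in }A_s^\delta,\qquad0\le q\le1,\qquad q\not\equiv0,\qquad-1\le E(q)\le E_0 .$$
Poincar\'e's inequality and $f(q)\le q^\kappa$ give $\max q\ge c(L)>0$, uniformly in $R$. By elliptic estimates, $\cK^\delta$ is compact in $[0,1]\times L^2$. Limits of its elements as $\delta\to0$ belong to $\cK^0$, and the convergence is $C^1$ up to the boundary.

\begin{lemma}\label{lem:shell}
If $L$ and then $R$ are chosen large enough, every $(s,q)\in\cK^\delta$ satisfies $q\le\mu$, and no element of $\cK^0$ is radial.
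\end{lemma}

\begin{proof}
We have $E(q)=\int\frac12qf(q)-F(q)$. Choose $\mu'\in(\mu,1)$ such that this integrand is at most $-F(1)/2$ when $q\ge\mu'$. By compactness and the first fact above, there is $d_0$ such that a solution in $B_{d_0}(x)$ has $q(x)<\mu/2$ or $q(x)>\mu'$. The same alternative holds throughout the connected set $\{R+d_0\le|x|\le R+L-d_0\}$. The rest of the shell has a vanishing fraction of the volume as $L\to\infty$. So for large $L$ the second alternative would give $E(q)<-1$, and the first one holds.

Suppose that $\max q>\mu$ along a sequence with $R\ge L\to\infty$. The maximum points stay at bounded distance from the boundary. In the limit we obtain a positive solution in a half-space that reaches $\mu$ and is at most $\mu/2$ far from the boundary. This contradicts the second fact.

With $L$ now fixed, we have $E(q)\ge(\frac12-\theta)\int|\na q|^2$. For radial $q$ the bound $\max q\ge c(L)$ gives $E(q)\ge c'(L)R^{n-1}$. This exceeds $E_0$ for large $R$.
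\end{proof}

We fix $L$ and $R$ in this way. Let $T\le1/2$ be small, independently of $\delta$. By Lemma \ref{lem:est}(i) we can ensure that the solutions below are supported in $A_2^\delta$ for $t\le T$. In Steps 1--3 we fix $\delta>0$ and write $A_s=A_s^\delta$ and $s(x)=\inf\{s\ge0:x\in A_s\}$.

\medskip\noindent{\bf Step 1: Choice of the data.}
Fix $\e>0$ and a large $m$. Let $\sigma\in[0,1]$. Let $\xi$ satisfy $0\le\xi\le1$ and $|\na\xi|\le Cm$, and let it be supported within distance $1/m$ of $A_1$. Solve \eqref{pme} with
$$\rho_{in,m}=\max\{(\sigma\varphi)^{1/m},\,e^{-1/\sqrt m}\xi\}.$$
Then \eqref{hyp} holds and $u_m(0)=\max\{\sigma\varphi,e^{-\sqrt m}\xi^m\}$. Hence $E_m(0)\le E(\sigma\varphi)+o(1)$, uniformly in $(\sigma,\xi)$. Define
$$J=\frac2T\int_{T/2}^TE_m\,dt,\qquad w_m(x)=\int_0^{Ts(x)}u_m(x,t)\,dt\quad(x\in A_1).$$
With $\chi_m$ a standard mollifier at scale $1/m$ and $\Pi$ the projection of $\R$ onto $[0,1]$, consider the map
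$$(\sigma,\xi)\mapsto\Big(\Pi(\sigma+J+1),\ \chi_m*\big[\chi_{A_1}(1-w_m/\e)_+\big]\Big).$$
It sends the admissible pairs, a compact convex subset of $\R\times C_b(\R^n)$, into themselves. It is continuous by $L^1$ stability and, for $J$, by \eqref{id}. We take a fixed point, given by Schauder's theorem.

At the fixed point $\sigma\neq1$, since $\sigma=1$ implies $J\le E_m(0)<-1$. Hence $J\le-1$.

Let $B_{R_1}$ contain $\overline{A_2}$. Since $\kappa>1$, the function $\e_0(2-|x|^2/R_1^2)$ is a supersolution of \eqref{press} in $B_{R_1}$ for small $\e_0$ and large $m$. If $p_m(t)\le\e_0$ at some $t\le T/2$, then $p_m\le2\e_0$ up to time $T$. For small $\e_0$ this gives $J>-1$, which is excluded. In particular $\sigma\ne0$, and so $J=-1$. As $E_m$ is non-increasing, we conclude that
\begin{equation}\label{band}
-1\le E_m(t)\le E_0+o(1),\qquad\|p_m(t)\|_{L^\infty}\ge\e_0\qquad\text{for }t\le T/2 .
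\end{equation}

\medskip\noindent{\bf Step 2: The limit follows the shells.}
Let $m\to\infty$ along a subsequence, with limit $(\rho,p)$, and put $w(x)=\int_0^{Ts(x)}p\,dt$. Then $\rho(0)=\chi_{A_1}(1-w/\e)_+$. Since $f(0)=0$, \eqref{ueq} and \eqref{young} give
$$\pa_t\rho=\int(\Delta q+f(q))\,d\nu_t\ge0 .$$
At a.e.\ $x\in A_{t/T}$, either $w(x)=0$ and $\rho(x,0)=1$, or the pressure has been positive before time $t$. In both cases $\rho(x,t)=1$.

Now let $\e\to0$ and take a diagonal sequence, along which the functions $w$ converge uniformly. We obtain a sequence of solutions satisfying \eqref{band}. Its limit, again denoted $(\rho,p)$, satisfies
\begin{equation}\label{sched}
\rho(t)=1\text{ in }A_{t/T}\quad(t\le T),\qquad\rho(0)=0\text{ in }\{w>0\}\cup A_1^c .
\end{equation}

We claim that $p(t)=0$ outside $A_{t/T}$. Let $W(t)=\int_0^tp$, and let $\tau(t)$ be the least $s\ge0$ such that $W(t)=0$ outside $A_s$. For $t_1<t_2\le T$, set $s_1=\max\{\tau(t_1),t_2/T\}$ and $s_2=\tau(t_2)$. Suppose that $s_2>s_1$.

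In $\{W(t_2)>0\}\setminus\overline{A_{s_1}}$ we have $\rho(t_2)=1$, and $\rho(0)=0$ by \eqref{sched}. Hence $\Delta W(t_2)\ge1-T\ge1/2$ there. This set contains points arbitrarily close to $\pa A_{s_2}$. By \eqref{nondeg}, the supremum of $W(t_2)$ outside $A_{s_1}$ is at least $c(s_2-s_1)^2$.

On the other hand, $p(t)\in H_0^1(A_{s_2})$ and $-\Delta p(t)\le1$ for a.e.\ $t<t_2$. So $p(t)\le C\,\mathrm{dist}(\cdot,\pa A_{s_2})$. Outside $A_{s_1}$ this gives $W(t_2)=\int_{t_1}^{t_2}p\le C(t_2-t_1)(s_2-s_1)$. Comparing the two bounds, we find in all cases
$$\tau(t_2)\le\max\{\tau(t_1),t_2/T\}+C_1(t_2-t_1),$$
where $C_1$ is independent of $\delta$ and $T$. We require $T\le1/C_1$. For any step $h>0$, induction then gives $\tau(jhT)\le(j+1)h$. Letting $h\to0$ yields $\tau(t)\le t/T$, which proves the claim.

\medskip\noindent{\bf Step 3: The profiles belong to $\cK^\delta$.}
For a.e.\ $t<T/2$, $\nu_t$-a.e.\ $q$ vanishes outside $A_{t/T}$ and satisfies $\Delta q+f(q)\ge0$. By \eqref{mean} and \eqref{sched}, the average of $\Delta q+f(q)$ vanishes in $A_{t/T}$. So $\nu_t$-a.e.\ $q$ solves the Dirichlet problem there.

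Take $t_m\to t$ with $u_m(t_m)\to q$ and $D_m(t_m)$ bounded. At these times
$$\int|\na u_m|^2=\int u_m\rho_mf(p_m)-\int u_m\pa_t\rho_m\longrightarrow\int qf(q)=\int|\na q|^2 .$$
Thus $E_m(t_m)\to E(q)$. By \eqref{band} and Lemma \ref{lem:prof}, $(t/T,q)\in\cK^\delta$. It follows that
\begin{equation}\label{dist}
\int_0^{T/2}\mathrm{dist}\big((t/T,u_m(t)),\cK^\delta\big)\,dt\to0 .
\end{equation}

\medskip\noindent{\bf Step 4: Conclusion.}
For $\delta_j=2^{-j}$, choose $m_j\ge j$ such that the integral in \eqref{dist} is at most $\delta_j^2$. This is the required sequence. Strong convergence of a subsequence would imply $g=f(p_\infty)$, and so would the validity of \eqref{HS} for its limit. Suppose then that $g=f(p_\infty)$ along a subsequence.

By Lemma \ref{lem:shell}, its Young measure is carried by functions $q\le\mu$ for $t<T/2$. Strict convexity and \eqref{young} force $\nu_t$ to be a Dirac mass. After a further extraction, for a.e.\ $t<T/2$ there are $(s_j,q_j)\in\cK^{\delta_j}$ with $s_j=t/T+o(\delta_j)$ and $q_j\to p_\infty(t)$. In particular $(t/T,p_\infty(t))\in\cK^0$.

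Let $B$ be a skew-symmetric matrix. Multiplying the equation for $q_j$ by $Bx\cdot\na q_j$ gives the Pohozaev identity $\int_{\pa A_{s_j}^{\delta_j}}|\na q_j|^2Bx\cdot\mathbf n=0$, where $\mathbf n$ is the outer normal. The inner sphere contributes nothing. If the outer boundary is $|x|=r_j(\omega)$, then after division by $\delta_j$ the identity reads
$$\int_{S^{n-1}}|\na q_j|^2(r_j\omega)\,r_j^{n-1}\,B\omega\cdot\na_\omega\eta(\omega,s_j/\delta_j)\,d\omega=0 .$$
Define
$$b_t(\omega)=|\na p_\infty|^2((R+L+t/T)\omega,t),\qquad\Gamma(t,s)=\int_{S^{n-1}}b_t\,B\omega\cdot\na_\omega\eta(\omega,s)\,d\omega .$$
We have shown that $\Gamma(t,t/(T\delta_j))\to0$ for a.e.\ $t$. The function $\Gamma$ is bounded, and it is periodic and uniformly Lipschitz in $s$. Therefore
$$\int_0^{T/2}\!\!\int_0^1\Gamma^2\,ds\,dt=\lim_j\int_0^{T/2}\Gamma(t,t/(T\delta_j))^2\,dt=0 .$$
So for a.e.\ $t$ we have $\int b_t\,B\omega\cdot\na Y_l=0$ for all $l$ and $B$, which means that $b_t$ is constant.

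Consequently, the difference between $p_\infty(t)$ and any of its rotations has zero Cauchy data on the outer sphere. It solves a linear equation with bounded potential in the shell, so it vanishes by unique continuation. Thus $p_\infty(t)$ is radial, contrary to Lemma \ref{lem:shell}. \qed

\section{The bistable and monostable cases: Invasion vs.\ extinction}

From now on $f$ satisfies \eqref{bi} or \eqref{mono}. In particular $f(0)\le0$ and $f(p_M)=0$. Values above $p_M$ play no role, and we redefine $f=0$ there.

\subsection{Preliminaries: The maximal subsolution}

\begin{lemma}\label{lem:max}
The set $\cS\cap H_\Omega$ has a largest element $q_\Omega$. Moreover, $E(v)\ge E(q_\Omega)$ for all $v\in H_\Omega$ with $v\ge q_\Omega$.
\end{lemma}

\begin{proof}
Let $q\in\cS$ and $v\in H_\Omega$ with $q\le v\le p_M$. Suppose that $\int\na v\cdot\na\psi\le\int f(v)\psi$ for all $\psi\in H^1$ with $0\le\psi\le v-q$. We claim that $v\in\cS$.

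Take $0\le\phi\in C_c^\infty$ and $\beta=\min\{(v-q)/\e,1\}$. Test the inequality for $v$ with $\beta\phi$ and the one for $q$ with $(1-\beta)\phi$. Add them and drop the non-negative term $\int\phi\na(v-q)\cdot\na\beta$. Letting $\e\to0$ proves the claim.

It follows that $\cS\cap H_\Omega$ is stable under taking maxima. It is compact in $L^2$, so a maximizer of $\int q$ is its largest element. The claim also applies to a minimizer of $E$ in $\{v\in H_\Omega:q_\Omega\le v\le p_M\}$, which must therefore be $q_\Omega$. Finally, truncation at $p_M$ does not increase $E$.
\end{proof}

\begin{lemma}\label{lem:gap}
Assume that $K_0<\lambda_1(\Omega)$. Let $q_j\in\cS\setminus\{0\}$ be supported in a fixed ball. Suppose that $q_j(1-\sigma_j)=0$, where $0\le\sigma_j\le1$ and $\sigma_j\rightharpoonup\sigma\le\chi_\Omega$ weakly-$*$. Then $q_\Omega\not\equiv0$.
\end{lemma}

\begin{proof}
Any $L^2$ limit of $q_j$ lies in $\cS\cap H_\Omega$. If $q_\Omega\equiv0$, then $q_j\to0$, uniformly because $\Delta q_j\ge-C$. For large $j$ we then have $\int|\na q_j|^2\le\int f(q_j)q_j\le\lambda\int q_j^2$, with a fixed $\lambda<\lambda_1(\Omega)$. A subsequence of $q_j/\|q_j\|_{L^2}$ converges in $L^2$ to an element of $H_\Omega$ with Rayleigh quotient at most $\lambda$. This is absurd.
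\end{proof}

By an \emph{entire solution} we mean a function $z\ge0$ in $C^1(\R^n)$ with $-\Delta z=f(z)\chi_{\{z>0\}}$ in $\R^n$. In the bistable case there can be entire solutions with compact support. They are stationary states of \eqref{HS}, and so could obstruct invasion. The next lemma rules this out.

\begin{lemma}\label{lem:free}
Let $z$ be an entire solution and let $U$ be a component of $\{z>0\}$. Then $q_\Omega\not\equiv z$ in $U$. In the monostable case the same holds with any $q\in\cS$ in place of $q_\Omega$.
\end{lemma}

\begin{proof}
In the monostable case $z$ is superharmonic, so $U=\R^n$ and the statement is clear.

In general, suppose that $q_\Omega=z$ in $U$. Then $U$ is bounded and $H_0^1(U)\subset H_\Omega$. Put $V=f'(z)$ on $\{\na z\ne0\}$, where this is defined a.e., and $V=0$ elsewhere. For any direction $e$ we have $-\Delta\pa_ez=V\pa_ez$ in $U$ and $\pa_ez=0$ on $\pa U$. Testing with $\mathrm{sign}(\pa_ez)(|\pa_ez|-\e)_+$ shows that
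$$\psi_0:=|\pa_ez|\chi_U\in H_0^1(U),\qquad\int|\na\psi_0|^2=\int V\psi_0^2 .$$
Let $\psi=\psi_0+\tau\phi$, with $\tau>0$ and $0\le\phi\in C_c^\infty(U)$. Lemma \ref{lem:max} and the equation for $z$ give
$$0\le\frac{E(q_\Omega+\e\psi)-E(q_\Omega)}{\e^2}=\int_U\frac12|\na\psi|^2-\frac{F(z+\e\psi)-F(z)-\e f(z)\psi}{\e^2}.$$
The last quotient is bounded by $\Lambda\psi^2$ in absolute value. It tends to $V\psi^2/2$ a.e.\ on $\{\na z\ne0\}$, and it is $O(\tau^2)$ on $\{\na z=0\}$. Letting $\e\to0$ and then $\tau\to0$, we get $\int\na\psi_0\cdot\na\phi-V\psi_0\phi\ge0$.

So $\psi_0$ is a non-negative supersolution in $U$. It vanishes at the maximum point of $z$ in $U$, hence everywhere by the strong maximum principle. Since $e$ is arbitrary, $z$ is constant in $U$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $q=q_\Omega$, or let $q$ be any element of $\cS$ in the monostable case. If $z\ge q$ is an entire solution, then $z\ge\sup q$ in $\R^n$.
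\end{lemma}

\begin{proof}
We use the sliding method and the maximum principle in sets of small measure \cite{BN}. Let $z_y=z(\cdot+y)$. The set $Y=\{y:z_y\ge q\}$ is closed and contains $0$. It suffices to show that it is open.

Let $y\in Y$. On compact subsets of $\{z_y>0\}$ we have
$$-\Delta(z_y-q)\ge f(z_y)-f(q)\chi_{\{q>0\}}\ge-C(z_y-q).$$
The strong maximum principle and Lemma \ref{lem:free} give $z_y>q$ a.e.\ in $\{q>0\}$. Hence $|\{q>z_{y'}\}|\to0$ as $y'\to y$.

Since $f(0)\le0$, we have $-\Delta z_{y'}\ge f(z_{y'})$. So $\psi=(q-z_{y'})_+$ satisfies $\int|\na\psi|^2\le\Lambda\int\psi^2$. By the Faber--Krahn inequality, $\psi=0$ for $y'$ close to $y$.
\end{proof}

As a first consequence,
\begin{equation}\label{Fneg}
F(p_M)\le0\quad\Longrightarrow\quad q_\Omega\equiv0\ \text{ for every }\Omega .
\end{equation}
Indeed, in this case the solution of $y''+f(y)=0$ with $y(0)=y'(0)=0$ increases on $(0,\infty)$ to a limit in $[p_M,\infty]$. The strong maximum principle gives $\sup q_\Omega<p_M$. So for large $A$ the entire solution $y((x_1+A)_+)$ lies above $q_\Omega$. Its infimum is zero, and Lemma \ref{lem:slide} applies.

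\subsection{Proof of Theorem \ref{thm:main}}
\mbox{}

\noindent{\bf Invasion:} Part (i) is the case $t_0=0$ of the following proposition. The comparison with a time-monotone solution and the type of traveling barriers come from \cite{KM}.

\begin{proposition}\label{prop:inv}
Let $q\not\equiv0$ be as in Lemma \ref{lem:slide}. If $p_m(t_0)\ge q$ for some $t_0\ge0$ and all large $m$, then invasion occurs.
\end{proposition}

\begin{proof}
By \eqref{Fneg}, $F(p_M)>0$. Let $\hat p_m$ be the solution with initial pressure $q$. It is non-decreasing in time and $\hat p_m(t)\le p_m(t_0+t)$. Along a subsequence it converges to a solution $(\hat\rho,\hat p)$ of \eqref{HS}, which increases to some $(\varrho,z)$ as $t\to\infty$.

Integrating \eqref{HS} over $(t,t+1)$, we see that $\int_t^{t+1}\hat p\to z$ locally uniformly and that $-\Delta z=\varrho f(z)$. We have $\varrho=1$ where $z>0$, and $\Delta z=0$ a.e.\ where $z=0$. So $z$ is an entire solution, and $z\ge\sup q$ by Lemma \ref{lem:slide}. Moreover $\sup q>\alpha$, because $0<\int|\na q|^2\le\int qf(q)$. Comparing $z$ with the solution of $\dot\xi=f(\xi)$, $\xi(0)=\sup q$, in the semilinear heat equation gives $z\equiv p_M$.

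By monotonicity $\hat p_m(t+1)\ge\int_t^{t+1}\hat p_m$, and the right-hand side converges uniformly. So for any $M<p_M$ and any ball, there is a time $t_1$ such that $p_m(t_1)\ge M$ in that ball for all large $m$ in the subsequence.

Given $0<c<c^*$, take $M>\alpha$ close to $p_M$, with $2F(M)>c^2$. For small $\e$, the solution of
$$h''+f(h)=2\e,\qquad h(0)=M,\qquad h'(0)=0$$
decreases to $0$ at some $\ell>0$, and $|h'(\ell)|>c$. Extend $h$ by constants, and let $\underline p=h(|x|-R-c(t-t_1))$. For large $R$ we have $\Delta\underline p+f(\underline p)\ge\e$ in $\{\underline p>0\}$. So $\underline p$ is a subsolution provided that $c|h'|\le(m-1)\e h+|h'|^2$. This holds near $\ell$ because $|h'|>c$ there, and it holds elsewhere for large $m$. With $t_1$ chosen for the ball $B_{R+\ell}$, we obtain the lower bounds in the definition of invasion.

Given $c'>c^*$, let $h$ instead solve $h''+f(h)=-\e$ with $h(0)=p_M$ and $h'(0)=0$. For small $\e$ it decreases to $0$ with final slope $|h'|<c'$. In the same way, $h(x\cdot e-R_0-c't)$ is a supersolution for large $m$ and every unit vector $e$. This gives the upper bound on the support.
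\end{proof}

\noindent{\bf Extinction:} We prove (ii). Fix a limit point, and let $t^*\ge0$ be the largest time such that $p_\infty=0$ a.e.\ on $(0,t^*)$. Then $\rho_\infty=e^{f(0)t}\chi_\Omega$ up to time $t^*$. Suppose that $t^*<\infty$. By \eqref{young} and Lemma \ref{lem:prof}, there are $t_j\downarrow t^*$ and $q_j\in\cS\setminus\{0\}$ with $q_j(1-\rho_\infty(t_j))=0$. Under the first hypothesis in (ii), this contradicts Lemma \ref{lem:gap}.

Under the second hypothesis, it suffices to show that $\rho_\infty(t)=0$ outside $\Omega'$ for $t>t^*$ close to $t^*$. Let $W=\int_{t^*}^te^{-Cs}p_\infty\,ds$ with $C=\sup f$. Outside $\overline\Omega$, \eqref{HSg} and the monotonicity of $e^{C_0t}\rho_\infty$ give
$$\Delta W\ge e^{-Ct}\rho_\infty(t)\ge c\,\chi_{\{W>0\}} .$$
Also $W\le p_M(t-t^*)$. By \eqref{nondeg}, $W$ vanishes at distance greater than $C\sqrt{t-t^*}$ from $\Omega$, and hence so does $\rho_\infty(t)$.

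\medskip
\noindent{\bf The critical case:} We prove (iii). Now $f$ is monostable and $f'(0)=\lambda:=\lambda_1(\Omega)$. Let $\phi>0$ be the first Dirichlet eigenfunction of $\Omega$. Extend it smoothly to $\R^n$ so that it is negative outside $\overline\Omega$ and constant far away. Then $\na\phi\ne0$ on $\pa\Omega$, and $\Delta\phi+\lambda\phi=O(\mathrm{dist}(x,\Omega)^2)$.

\smallskip
\emph{Suppose that $f''(0)\ge0$}, so that $f(s)\ge\lambda s-Cs^3$. We look for a subsolution $\underline p=A(r)\Phi_+$, where $\Phi=\phi+r$ and $r=r(t)$ lies in a small interval $[0,r_0]$. In $\{\Phi>0\}$ we have
$$\Delta\underline p+f(\underline p)\ge A(\lambda r/2-CA^2),\qquad|\na\phi|^2\ge c_0-C\Phi .$$
Let $\dot r=c_0A(r)$ with $r(0)=0$. Then $\underline p$ is a subsolution of \eqref{press} provided that
\begin{equation}\label{Acond}
c_0A'/A\le(m-1)(\lambda r/2-CA^2)-C .
\end{equation}
Put $r_m=Nm^{-1/2}$, and choose
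$$A(r)=r_m^{2/3}e^{1-r/r_m}\quad(r\le r_m),\qquad A(r)=r^{2/3}\quad(r_m\le r\le r_0).$$
On $[r_m,r_0]$ we have $CA^2\le\lambda r/4$ if $r_0$ is small. Then \eqref{Acond} follows from $c_0/r+C\le(m-1)\lambda r/4$, which is true for a large fixed $N$. On $[0,r_m]$ the left-hand side of \eqref{Acond} is $-c_0m^{1/2}/N$, while the right-hand side is at least $-C_Nm^{1/3}$. So \eqref{Acond} holds for large $m$.

We have $\underline p(0)\le p_M\chi_\Omega$. Since $A\ge r^{2/3}$, $r$ reaches $r_0$ before the time $t_0=3r_0^{1/3}/c_0$. At that moment $\underline p$ equals $q=r_0^{2/3}(\phi+r_0)_+$, which belongs to $\cS$. Hence $p_m(t_0)\ge q$, and Proposition \ref{prop:inv} applies.

\smallskip
\emph{Suppose that $f''(0)<0$}, so that $f(s)\le\lambda s-bs^2$ for small $s$, with $b>0$. Define $B>0$ by $\int_\Omega(B\phi^2-1)\phi=\int_{\pa\Omega}|\na\phi|$. By the Fredholm alternative, there is a smooth $\psi$ with
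$$\Delta\psi+\lambda\psi=B\phi^2-1\ \text{ in }\Omega,\qquad\psi=1\ \text{ on }\pa\Omega .$$
Extend $\psi$ smoothly with compact support, and set $\bar p=(B/b)\,r\,(\phi+r\psi)_+$. For small $r$ we find, in $\{\bar p>0\}$,
$$\Delta\bar p+f(\bar p)\le(B/b)\,r\,(-r+O(r^2))\le0,\qquad\pa_r\bar p\ge cr,\qquad|\na\bar p|^2\le Cr^2 .$$
So there is $C_2$ such that, with $r=\e e^{C_2t}$, the function $\bar p$ is a supersolution for every $m$ as long as $r$ is small. It is positive in a neighborhood of $\overline\Omega$.

Choose $t_m\in(1/m,m^{-1/2})$ with $D_m(t_m)\le C\sqrt m$. Since $q_\Omega\equiv0$, Lemma \ref{lem:prof} gives $p_m(t_m)\to0$ uniformly. Together with Lemma \ref{lem:est}(i), this shows that $p_m(t_m)\le\bar p(t_m)$ for large $m$. Hence $p_\infty\le C\e e^{C_2t}$ as long as the right-hand side is small. Letting $\e\to0$ gives $p_\infty=0$. \qed

\subsection{Proof of Corollary \ref{cor}}
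If $F(p_M)\le0$, apply \eqref{Fneg} to a neighborhood of $\overline\Omega$ and use Theorem \ref{thm:main}(ii).

If $F(p_M)>0$, we may assume that $0\in\omega$, and we set $L_0=\inf\{L:q_{L\omega}\not\equiv0\}$. Poincar\'e's inequality and $f(s)\le\Lambda s$ give $L_0>0$. For large $L$, the space $H_{L\omega}$ contains non-negative functions of negative energy, so $L_0<\infty$ by Lemma \ref{lem:max}. Since $L\overline\omega\subset L'\omega$ for $L<L'$, Theorem \ref{thm:main} settles the cases $L\ne L_0$. For $L=L_0$, apply Lemma \ref{lem:gap} to $q_{L_j\omega}$ with $L_j\downarrow L_0$.

In one dimension, $q_\Omega$ solves the Dirichlet problem on each component of its positivity set. Conversely, non-negative Dirichlet solutions belong to $\cS$. So $L_0$ is the critical length of \cite{KM}. \qed

\section{Uniqueness of the limit: Proof of Theorem \ref{thm:conv}}

Write $a=-f(0)\ge0$ and $\tilde f(s)=f(s)+\Lambda s$, so that $1\le\tilde f'\le2\Lambda$. Let $(\hat\rho_m,\hat p_m)$ be the solution with initial pressure $q_\Omega$, and fix one of its limit points $(\hat\rho,\hat p)$. This is a non-decreasing solution of \eqref{HS} with $\hat\rho(0)=\chi_\Omega$. We take $\hat p$ right-continuous in time.

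As in \cite{MPQ,KM}, consider $\hat w(t)=\int_0^te^{as}\hat p\,ds$. It satisfies
$$\Delta\hat w(t)=e^{at}\hat\rho(t)-\chi_\Omega-\int_0^te^{as}(f(\hat p)+a)\,ds .$$
For $t>0$, the open set $O_t=\{\hat w(t)>0\}$ contains almost all of $\Omega$, and $\Delta\hat w(t)=0$ a.e.\ outside it. Hence $\hat\rho(t)=\chi_{O_t}$. If $\psi\in H_{O_t}$, then $\int\hat\rho(s)\psi$ is constant for $s\ge t$. Using the equation and letting $s\downarrow t$, we get
\begin{equation}\label{ell}
\int\na\hat p(t)\cdot\na\psi=\int f(\hat p(t))\psi\qquad\text{for all }\psi\in H_{O_t}.
\end{equation}
Also $\hat p(t)\in H_{O_t}$, and it is continuous and positive in $O_t$.

Fix $h>0$ and write $(\rho^h,p^h)(t)=(\hat\rho,\hat p)(t+h)$. The theorem follows from the next comparison result.

\begin{proposition}\label{prop:comp}
Along any sequence defining a limit point of $(\rho_m,p_m)$, and for every $T$,
\begin{equation}\label{order}
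\rho_\infty\le\rho^h\ \text{ on }[0,T],\qquad(u_m-p^h)_+\to0\ \text{ in }L^1(\R^n\times(0,T)).
\end{equation}
\end{proposition}

Indeed, letting $h\to0$ gives $(p_m-\hat p)_+\to0$ for the whole family, and $\rho_\infty\le\hat\rho$. Since $\hat p_m\le p_m$, every limit point of $(\hat\rho_m,\hat p_m)$ lies below $(\hat\rho,\hat p)$. The latter was arbitrary, so it is the only one. Therefore $p_m\to\hat p$ in $L^1$ and $\rho_m\rightharpoonup\hat\rho$. This last convergence is strong, because $\hat\rho$ is a characteristic function and $0\le\rho_m\le1+o(1)$.

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $t^*\ge0$ be the supremum of the times $T$ for which \eqref{order} holds, and suppose that it is finite. Then \eqref{order} holds for $T=t^*$. Set
$$A=\{\rho_\infty(t^*)=1\},\qquad O=O_{t^*+h},\qquad Q=p^h(t^*),$$
so that $A\subset O$ up to a null set. We will show that shortly after $t^*$ the order of the pressures can fail only on a set of small measure. A weighted $L^1$ contraction will then show that it does not fail at all.

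\medskip\noindent{\bf Step 1: Every component $U$ of $O$ satisfies $|U\setminus A|>0$.}
If $0\le W\in C^1\cap W^{2,r}$ vanishes on $\pa U$, then so does $\na W$, and $\Delta(W\chi_U)=\chi_U\Delta W$. We apply this to time integrals of the pressures. It shows that we may restrict to $U$ the equation for $(\rho_\infty,p_\infty)$ up to time $t^*$, and the one for $(\hat\rho,\hat p)$ up to time $t^*+h$.

By \eqref{order} and the monotonicity of $\tilde f$, we have $f(p^h)-g\ge-\Lambda(p^h-p_\infty)$ before $t^*$. Test the difference of the two equations with $e^{\sqrt\Lambda x_1}\chi_U$. We find that
$$t\mapsto e^{at}\int_U(\rho^h-\rho_\infty)e^{\sqrt\Lambda x_1}\,dx\quad\text{is non-decreasing on }[0,t^*].$$
Suppose that $|U\setminus A|=0$. Then this non-negative quantity vanishes at $t^*$, hence at $0$. So $\hat\rho(s)=\chi_\Omega$ in $U$ for all $s\le h$.

For a.e.\ such $s$, the function $z=\hat p(s)\chi_U$ is then an entire solution in $\cS\cap H_\Omega$. Thus $z\le q_\Omega$, and $z=q_\Omega$ in $U$ because $\hat p\ge q_\Omega$. Lemma \ref{lem:free} gives $z=0$, so $|U\cap\Omega|=0$. But then $\frac d{dt}\int_U\hat\rho\le C\int_U\hat\rho$ implies that $\hat\rho(t^*+h)=0$ in $U$, a contradiction.

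\medskip\noindent{\bf Step 2: A strict barrier.}
Let $v$ minimize $\int\frac12|\na v|^2+\frac\Lambda2v^2-\tilde f(Q)v$ over the non-negative elements of $H_A$. Then
\begin{equation}\label{VI}
\int\na v\cdot\na\psi+\Lambda v\psi\ge\int\tilde f(Q)\psi\qquad\text{for }\psi\in H_A,\ \psi\ge-v .
\end{equation}
The choice $\psi=-(v-Q)_+$, together with \eqref{ell}, gives $v\le Q$. The choice $\psi=(q-v)_+$ gives $q\le v$ for every $q\in\cS\cap H_A$ with $q\le Q$.

Next take $\psi=-\phi\min\{v,\e\}$ with $\phi$ smooth and $0\le\phi\le1$. Dividing by $\e$ and letting $\e\to0$ gives $(\Lambda-\Delta)v\le\tilde f(Q)\chi_{\{v>0\}}$ in $\R^n$. So on compact subsets of $O$,
$$(\Lambda-\Delta)(Q-v)\ge\tilde f(Q)\chi_{\{v=0\}}\ge-C(Q-v).$$
By Step 1 and the strong maximum principle, $v<Q$ a.e.\ in $O$.

Choose $t_m\to t^*$ with $t_m\ge1/m$ and $D_m(t_m)=o(m)$. If $t^*>0$, Chebyshev's inequality and \eqref{order} allow us to require also that $t_m<t^*$ and $(u_m(t_m)-Q)_+\to0$ in $L^1$. Every limit $q$ of $u_m(t_m)$ lies in $\cS\cap H_A$ and satisfies $q\le Q$; when $t^*=0$ this is because $q\le q_\Omega$. Thus $(u_m(t_m)-v)_+\to0$. We claim that
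\begin{equation}\label{stay}
\lim_{\delta\to0}\limsup_{m\to\infty}\sup_{t_m\le t\le t^*+\delta}\|(u_m(t)-v)_+\|_{L^2}=0 .
\end{equation}

Consider the absolutely continuous function
$$\mathcal H_m(t)=\int\!\!\int_0^{u_m}(s-v)_+s^{\frac1m-1}\,ds\,dx,\qquad\mathcal H_m'=m\int(u_m-v)_+\pa_t\rho_m .$$
It satisfies $c\int(u_m-v)_+^2\le\mathcal H_m\le C\int(u_m-v)_+$. Suppose that \eqref{stay} fails. Then for each small $\e$ there are, along a subsequence, times $s_m\to t^*$ at which $\e/2<\mathcal H_m<\e$ and $\mathcal H_m'\ge0$. Let $q$ be a limit of $u_m(s_m)$, and put $\psi_\e=(q-v)_+$. Then $\psi_\e\in H_A$ and $0<\|\psi_\e\|_{L^2}^2\le C\e$.

We insert the equation in $\mathcal H_m'\ge0$ and pass to the limit. This gives $\int|\na\psi_\e|^2+\na v\cdot\na\psi_\e\le\int f(v+\psi_\e)\psi_\e$. By \eqref{VI} and $\tilde f(Q)-\tilde f(v)\ge Q-v$, we obtain
$$\int|\na\psi_\e|^2+\int(Q-v)\psi_\e\le\Lambda\int\psi_\e^2 .$$
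So as $\e\to0$, a subsequence of $\psi_\e/\|\psi_\e\|_{L^2}$ converges in $L^2$ to a non-zero $\psi\ge0$ in $H_A$ with $\int(Q-v)\psi=0$. This contradicts $v<Q$, and \eqref{stay} is proved.

\medskip\noindent{\bf Step 3: The exceptional set.}
Let $v_r(x)$ be the average of $v$ on $B_r(x)$. Since $\Delta u_m\ge-C$,
$$u_m(x,t)\le v_r(x)+Cr^2+Cr^{-n/2}\|(u_m(t)-v)_+\|_{L^2}.$$
The measure of $S_1=\{x\in O:v_r+(C+1)r^2>Q\}$ tends to $0$ with $r$. Fix $r$ small, and then $\delta$ small. By \eqref{stay}, $u_m\le Q$ in $(O\setminus S_1)\times[t_m,t^*+\delta]$ for large $m$.

By weak continuity, the measure of $S_2=\{x\notin O:\rho_\infty(x,t^*+\delta)\ge1/2\}$ tends to $0$ with $\delta$. Outside $O\cup S_2$ we have $\rho_\infty\le e^{C_0\delta}/2<1$ on $[t^*,t^*+\delta]$, so $p_\infty=0$ there. Put $T=t^*+\delta$ and $S=S_1\cup S_2$. We have shown that
\begin{equation}\label{small}
(u_m-p^h)_+\chi_{S^c}\to0\quad\text{in }L^1(\R^n\times(0,T)),
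\end{equation}
and that $|S|$ can be made as small as we wish.

\medskip\noindent{\bf Step 4: Contraction.}
Let $\check\rho_m$, with $\check u_m=\check\rho_m^m$, solve the monotone problem
$$\pa_t\check\rho_m=(\Delta-\Lambda)\check u_m+a(1-\check\rho_m)+\tilde f(p^h),\qquad\check\rho_m(0)=\rho^h(0).$$
The source $a+\tilde f(p^h)$ is non-negative, bounded and compactly supported for $t\le T$. As in Lemma \ref{lem:est}(i) and \eqref{id}, the functions $\check u_m$ have uniformly bounded supports and are bounded in $L^\infty\cap L^2(0,T;H^1)$. Also, $\check\rho_m$ is compact in $C([0,T];H^{-1})$. So any weak limit $(\check\rho,\check p)$ satisfies $\check\rho\le1$ and $\check p(1-\check\rho)=0$.

This limit solves the same linear equation as $(\rho^h,p^h)$. Test the difference with $(\Lambda-\Delta)^{-1}(\check\rho-\rho^h)$ and use $(\check\rho-\rho^h)(\check p-p^h)\ge0$. It follows that $(\check\rho,\check p)=(\rho^h,p^h)$. Testing with $\check u_m$ and using \eqref{ell}, we get
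$$\iint|\na\check u_m|^2+\Lambda\check u_m^2\longrightarrow\iint\tilde f(p^h)p^h=\iint|\na p^h|^2+\Lambda(p^h)^2 .$$
So $\check u_m\to p^h$ strongly in $L^2$.

Let $d_m=(u_m-\check u_m)_+$, and let $B$ be a ball, independent of $\delta\le1$, containing all the supports. By Kato's inequality, \eqref{ueq} and \eqref{small},
$$\pa_t(\rho_m-\check\rho_m)_++\Lambda d_m\le\Delta d_m+2\Lambda\chi_Sd_m+e_m,$$
where $e_m\to0$ in $L^1(B\times(0,T))$. Let $\zeta$ solve $-\Delta\zeta=4\Lambda\chi_S$ in $B$ with $\zeta=1$ on $\pa B$. If $|S|$ is small, then $1\le\zeta\le2$, and so $\Delta\zeta+2\Lambda\chi_S\zeta\le0$.

We test the inequality with $\zeta$. Since $(\rho_m(0)-\rho^h(0))_+\to0$ in $L^1$, we find that $d_m\to0$ in $L^1$, and that $(\rho_m-\check\rho_m)_+(t)\to0$ in $L^1$ for $t\le T$. Thus \eqref{order} holds with $T>t^*$, a contradiction.
\end{proof}

\begin{remark}\label{rem:core}
Suppose that $q_\Omega\not\equiv0$. If $f$ is monostable and $\Omega$ is open and connected, then $q_\Omega$ is superharmonic in $\Omega$, hence positive.

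If $\Omega$ is a ball, then $q_\Omega$ is radial by maximality. Take a sphere on which its maximum is attained, and replace $q_\Omega$ by that maximum inside the sphere. The result is again in $\cS$, since $f(\max q_\Omega)\ge0$. So $q_\Omega$ is positive at the center. Its restriction to the central component of $\{q_\Omega>0\}$, which is a ball, belongs to $\cS$. The translates of this ball inside $\Omega$ cover $\Omega$, and so $q_\Omega>0$ in $\Omega$ by maximality.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AR} V. Agostiniani and R. Rossi, Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case, \emph{J. Differential Equations} 263 (2017).
\bibitem{AB} D. G. Aronson and Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, \emph{C. R. Acad. Sci. Paris} 288 (1979).
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978).
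\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 25 (1997), 69--94.
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991).
\bibitem{Co} C. V. Coffman, A non-linear boundary value problem with many positive solutions, \emph{J. Differential Equations} 54 (1984).
\bibitem{Ga} A. G\'arriz, Propagation of solutions of the porous medium equation with reaction and their travelling wave behaviour, arXiv:1805.10955.
\bibitem{GKM} N. Guillen, I. Kim and A. Mellet, A Hele-Shaw limit without monotonicity, \emph{Arch. Ration. Mech. Anal.} 243 (2022).
\bibitem{KM} I. Kim and A. Mellet, Incompressible limit of a porous media equation with bistable and monostable reaction term, arXiv:2208.09450.
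\bibitem{KP} I. Kim and N. Po\v z\'ar, Porous medium equation to Hele-Shaw flow with general initial density, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{LZ} B. Lou and M. Zhou, Convergence of solutions of the porous medium equation with reactions, \emph{J. Eur. Math. Soc.} 28 (2026), 2945--3009.
\bibitem{MPQ} A. Mellet, B. Perthame and F. Quir\'os, A Hele-Shaw problem for tumor growth, \emph{J. Funct. Anal.} 273 (2017).
\bibitem{PQV} B. Perthame, F. Quir\'os and J. L. V\'azquez, The Hele-Shaw asymptotics for mechanical models of tumor growth, \emph{Arch. Ration. Mech. Anal.} 212 (2014).
\bibitem{V} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.
\bibitem{Zh} M. Zhou, Convergence for the porous medium equation with combustion in higher dimensions, arXiv:2607.23429.
\bibitem{Z} A. Zlato\v s, Sharp transition between extinction and propagation of reaction, \emph{J. Amer. Math. Soc.} 19 (2006).
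\end{thebibliography}

\end{document}
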